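\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Map}{\operatorname{Map}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\Sp}{{\mathcal S}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dd}{{\mathbf d}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Sinfty}{\Sigma^{\infty}}
\newcommand{\Oinfty}{\Omega^{\infty}}
\newcommand{\sm}{\wedge}
\newcommand{\ra}{\rightarrow}

\begin{document}

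\title[Periodic self maps of polynomial functors]
{Tate cohomology and periodic self maps of polynomial functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a periodicity theorem for Goodwillie calculus.

Let $F$ be a compact $d$--excisive functor from finite spectra to $p$--local
spectra. We consider natural transformations
$\Sigma^{2a}F(\Sigma^{2b}X)\ra F(X)$ which are $v_n$ self maps on some of the
derivatives of $F$, with $n\geq 1$ allowed to vary, and are nilpotent on the
rest. Our main theorem classifies these up to iteration. Existence is decided
by the signs of the numbers $a+b\sum_j\lambda_j^{-n}$, as $\lambda$ runs over
partitions into powers of $p$. When one of these numbers vanishes, a single
map is periodic at two different heights.

One consequence is the construction of generalized Moore functors. Another
is a quantitative version of Kuhn's splitting of the telescopic Goodwillie
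tower of $\Sinfty\Oinfty$, with the optimal constant.

Necessity is proved by computing valuations of Euler classes in a Tate
construction. Existence is proved by gluing together equivariant self maps
constructed by Burklund, Hausmann, Levy and Meier.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

The global structure of the category of finite spectra is described by three
theorems of Devinatz, Hopkins and Smith \cite{dhs,hs}, on nilpotence, thick
subcategories, and periodicity. N.~Kuhn \cite{kuhn} used the last of these to
show that Tate spectra vanish after localization at a telescope $T(n)$, and
deduced that polynomial functors of spectra then split into their homogeneous
layers. G.~Arone, T.~Barthel, D.~Heard and B.~Sanders \cite{abhs} went on to
prove a thick subcategory theorem for polynomial functors. It says which
chromatic types can occur together among the derivatives of a compact functor.

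Here we prove the corresponding periodicity theorem. It concerns natural
transformations that exist before any chromatic localization. A functor can
be suspended both inside and outside, so these have two degrees, and the
theorem finds the exact relation that must hold between them.

We begin with some notation. Fix a prime $p$, and let $\Sp$ be the
$\infty$--category of $p$--local spectra. Let $\E_d$ be the category of reduced
$d$--excisive functors from finite spectra to $\Sp$, in the sense of
Goodwillie \cite{goodwillie}. If $F\in\E_d$ is compact, then its derivatives
$\partial_1F,\dots,\partial_dF$ are finite, and its \emph{type function} is
$$c(k)=\type(\partial_kF)\in\{0,1,2,\dots,\infty\}.$$

For integers $a$ and $b$, let $F^{a,b}(X)=\Sigma^{2a}F(\Sigma^{2b}X)$. A
\emph{self map of bidegree $(a,b)$} is a natural transformation
$f:F^{a,b}\ra F$. Its iterate $f^N$ has bidegree $(Na,Nb)$, and its derivatives
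are maps
$$\partial_kf:\Sigma^{2(a+bk)}\partial_kF\ra\partial_kF.$$
Let $J$ be a set of indices $k\leq d$ with $1\leq c(k)<\infty$. We call $f$
\emph{periodic with locus $J$} if $\partial_kf$ is a $v_{c(k)}$ self map for
$k\in J$, and is nilpotent for $k\notin J$. As such self maps have positive
degree, this forces $a+bk>0$ for $k\in J$.

A \emph{$p$--power partition of $m$ with $l$ parts} is a sequence
$\lambda=(\lambda_1,\dots,\lambda_l)$ of powers of $p$ with sum $m$. Parts
equal to $1$ are allowed. We let
$$\zeta_n(\lambda)=\lambda_1^{-n}+\dots+\lambda_l^{-n}.$$

\begin{thm}\label{main}
Let $F\in\E_d$ be compact, with type function $c$. Let $J$ be as above, and
let $a,b$ be integers with $a+bk>0$ for all $k\in J$. Then $F$ has a periodic
self map with locus $J$, of bidegree $(Na,Nb)$ for some $N\geq 1$, if and only
if the following hold for all $l<m\leq d$ and all $p$--power partitions
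$\lambda$ of $m$ with $l$ parts.
\begin{enumerate}
\item If $l\in J$, then $a+b\,\zeta_{c(l)}(\lambda)\geq 0$.
\item One has $l\in J$ and $a+b\,\zeta_{c(l)}(\lambda)=0$ exactly when
$m\in J$ and $c(m)=c(l)+1$.
\end{enumerate}
Any two such self maps have homotopic iterates.
\end{thm}

When $d=1$ there are no conditions, and this is the theorem of Hopkins and
Smith.

\begin{ex}\label{two heights}
Let $d=p^e$ with $e\geq1$, and suppose that $c(1)=n\geq1$ and $c(k)=n+1$ for
$k>1$. Such functors exist by \cite{abhs}. The conditions hold for
$J=\{1,p^e\}$ and $(a,b)=(-1,p^{ne})$. Thus, for some $N$, there is a natural map
$$\Sigma^{-2N}F(\Sigma^{2Np^{ne}}X)\ra F(X)$$
which is a $v_n$ self map on the first derivative and a $v_{n+1}$ self map on
the last. By (2), no other ratio $a/b$ is possible with this locus.
\end{ex}

\begin{ex}\label{no map}
Let $p=2$ and $d=6$, and suppose that $c(k)=n\geq 1$ for $k<6$, while
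$c(6)=n+1$. The partitions $(4,1,1)$ and $(2,2,2)$ have different values of
$\zeta_n$. Thus (2) shows that no periodic self map, of any bidegree, has $6$
in its locus. Yet $c+1$ is again a type function. So there are obstructions
to periodicity which the thick subcategory theorem does not see.
\end{ex}

These extra obstructions disappear if one works on one derivative at a time.
Let $\one=P_d(\Sinfty\Oinfty)$. All of its derivatives are spheres.

\begin{cor}\label{moore}
(a) Let $F\in\E_d$ be compact, with $1\leq c(m)<\infty$. There is a periodic
self map $\Sigma^{2a}F\ra F$ with locus $\{m\}$, for some $a>0$, if and only if
increasing $c(m)$ by one yields the type function of a compact functor.

(b) Every type function with values in $\{1,2,\dots\}$ is realized by a
functor obtained from $S/p\sm\one$ by repeatedly taking cofibers of periodic
self maps.
\end{cor}

\begin{rem}
Let $W$ be a finite spectrum of type $n\geq 1$, and let $U=W\sm\one$. For each
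$l\leq d$, the theorem gives a self map $f_l$ of $U$ with locus $\{l\}$. Its
telescope is $l$--homogeneous, and $U\ra\bigvee_lU[f_l^{-1}]$ becomes an
equivalence after smashing with $T(n)$, as one checks on derivatives. Thus
the splitting of \cite{kuhn} is realized here by self maps of a compact
functor.
\end{rem}

Write $P_d(X)$ for $P_d(\Sinfty\Oinfty)(X)$. The heart of \cite{kuhn} is that
$P_d(S^{-j})\ra S^{-j}$ has a $T(n)$--local section for all $j$, obtained from
the telescopic functors of Bousfield and Kuhn. It follows that a large enough
power of a $v_n$ self map lifts through this map. Our second corollary says
how large.

Let $W$ be a finite spectrum of type $n\geq1$, and let $v$ be a $v_n$ self map
of $W$, of even degree $|v|$. Let $j_d(N)$ be the supremum of the $j\geq 0$ for
which there is a lift in the diagram
$$\xymatrix{ & W\sm P_d(S^{-j})\ar[d]\\
\Sigma^{N|v|-j}W\ar[r]^-{v^N}\ar@{-->}[ur] & W\sm S^{-j}.}$$

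\begin{cor}\label{rate}
If $p^e\leq d<p^{e+1}$ with $e\geq 1$, then
$$\lim_{N\ra\infty}\frac{j_d(N)}{N|v|}=\frac{p^{ne}}{p^{ne}-1}.$$
\end{cor}

When $d=p$, the obstruction to lifting lies in a stunted lens space, and this
is the rate suggested by the work of Mahowald, Ravenel and Shick on root
invariants \cite{mr,ms}.

Theorem \ref{main} rests on three propositions. The first links polynomial
functors to genuine $G$--spectra. We write $\Sp^G$ for the $p$--local category
of these, $\Phi^H$ for geometric fixed points, and $\dd$ for the
$\Sigma_d$--set $\{1,\dots,d\}$.

\begin{prop}\label{glue}
(a) Let $G$ be a finite group, and let $T$ be a $G$--set with
$1\leq|T|\leq d$. There is a colimit preserving symmetric monoidal functor
$\rho_T:\E_d\ra\Sp^G$, with natural equivalences
$$\Phi^H\rho_TF\simeq\partial_{|T/H|}F\qquad\text{and}\qquad
\rho_T(F^{a,b})\simeq S^{a\C+b\C[T]}\sm\rho_TF.$$

(b) Let $G=\Sigma_d$ and $\rho=\rho_{\dd}$. Then
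$\rho P_{d-1}F\simeq\widetilde EG\sm\rho F$, and for all $F',F\in\E_d$ there is
a pullback square of mapping spectra
$$\xymatrix{
\map(F',F)\ar[r]\ar[d] & \map^G(\rho F',\rho F)\ar[d]\\
\map(P_{d-1}F',P_{d-1}F)\ar[r] &
\map^G(\widetilde EG\sm\rho F',\widetilde EG\sm\rho F).}$$
\end{prop}

The second is the source of conditions (1) and (2). It applies to arbitrary
natural transformations, and assumes nothing about the intermediate
derivatives.

\begin{prop}\label{inequality}
Let $F\in\E_d$ be compact, and let $f$ be a self map of bidegree $(a,b)$. Let
$\lambda$ be a $p$--power partition of $m$ with $l$ parts, where $l<m\leq d$.
Suppose that $\partial_lF$ has type $n\geq1$, and that $\partial_lf$ is a $v_n$
self map. Then
$$a+b\,\zeta_n(\lambda)\geq 0.$$
The inequality is strict if $K(n+1)_*(\partial_mf)$ is nilpotent, and is an
equality if $K(n+1)_*(\partial_mf)$ is an isomorphism.
\end{prop}

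The third supplies the maps that we glue.

\begin{prop}\label{equivariant}
Suppose that $F,J,a,b$ satisfy the conditions of Theorem \ref{main}, and let
$V=a\C+b\C[\dd]$. For some $N\geq 1$, there is a $\Sigma_d$--map
$g:S^{NV}\sm\rho F\ra\rho F$ such that, with $k=|\dd/H|$, the map $\Phi^Hg$ is
a $v_{c(k)}$ self map if $k\in J$ and is null otherwise.
\end{prop}

Some comments on the literature are in order.

The closest result is the periodicity theorem for finite groups of
R.~Burklund, M.~Hausmann, I.~Levy and L.~Meier \cite{bhlm}. Proposition
\ref{equivariant} is deduced from it, by solving their recursively defined
conditions in closed form. The existence half of Theorem \ref{main} therefore
depends on that preprint, which itself quotes announced work of Burklund. The
necessity and uniqueness statements do not. What is new here is the passage to
functors, the formula, and the proof that the conditions constrain every
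periodic natural transformation, with no centrality hypothesis.

Proposition \ref{glue}(b) is a relative of the pullback square of McCarthy and
Kuhn \cite{mccarthy,kuhn}. That genuine equivariant spectra control
polynomial functors is an idea found in \cite{ac,glasman,abhs,bhk}. The
valuations used for Proposition \ref{inequality} are familiar from Lubin's
work on canonical subgroups \cite{lubin}.

We should also say what is not achieved. Everything here concerns functors of
a fixed degree. In particular, we do not settle the main open question in
this area about the whole functor $\Sinfty\Oinfty$, namely whether a
$T(n)$--equivalence of spaces must be a $T(i)$--equivalence for $0<i<n$
\cite[Question 2]{bhs}.

The remaining sections are arranged as follows. In \S\ref{glue section} we
recall the structure of $\E_d$ and prove Proposition \ref{glue}. In
\S\ref{Tate section} we prove Proposition \ref{inequality}. In
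\S\ref{equivariant section} we state the theorem that we need from
\cite{bhlm} and prove Proposition \ref{equivariant}. In \S\ref{proof section}
we prove a uniqueness lemma, and then the theorem and its corollaries.

Our conventions are that $K(0)=H\mathbb Q$ and $K(\infty)=H\F_p$, and that
dimensions of representations are complex dimensions. We use the following
facts from \cite{hs} without further comment. A self map of a finite
spectrum, or a homotopy element of a ring spectrum, is nilpotent if it is
nilpotent in $K(i)$--homology for all $0\leq i\leq\infty$. A $v_n$ self map has
an iterate which is multiplication by a power of $v_n$ in $K(n)$--homology,
and is zero in $K(i)$--homology for $i\neq n$. We call such an iterate
\emph{normalized}. The cofiber of a $v_n$ self map of a type $n$ spectrum has
type $n+1$, and the cofiber of a nilpotent self map has the same type as its
source.

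\section{Indexed smash powers and Proposition \ref{glue}}\label{glue section}

\subsection{The category $\E_d$}
For a finite spectrum $W$, let $h_W(X)=\Sinfty\Map(W,X)$, localized at $p$.
The reduced functors from finite spectra to $\Sp$ form a symmetric monoidal
category under Day convolution $\otimes$, with
$h_W\otimes h_{W'}\simeq h_{W\sm W'}$. There is a natural equivalence
$\partial_kh_W\simeq(DW)^{\sm k}$. We need the following results of
\cite{abhs}.

\begin{enumerate}
\item[(A)] $P_d$ is a symmetric monoidal localization onto $\E_d$. The category
$\E_d$ is compactly generated, has unit $\one=P_dh_S$, and its compact and
dualizable objects coincide.
\item[(B)] The functors $\partial_1,\dots,\partial_d:\E_d\ra\Sp$ preserve
colimits, are symmetric monoidal, and are jointly conservative.
\item[(C)] $P_{d-1}:\E_d\ra\E_{d-1}$ is a finite localization. Its kernel
consists of the $d$--homogeneous functors, and is generated by
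$X\mapsto X^{\sm d}$.
\item[(D)] If $F$ is compact and $m\leq d$ has a $p$--power partition with $l$
parts, then $c(m)\leq c(l)+1$.
\end{enumerate}

Note that $F^{a,b}\simeq L^{a,b}\otimes F$, where
$L^{a,b}=\Sigma^{2a}P_dh_{S^{-2b}}$. This object is invertible. The symmetry
of $L^{a,b}\otimes L^{a,b}$ is homotopic to the identity, because this is so
for even spheres.

\subsection{Proof of Proposition \ref{glue}(a)}
Let $N^TX\in\Sp^G$ be the smash power of a spectrum $X$ indexed by $T$
\cite{hhr}. The functor $N^T$ is symmetric monoidal, and it preserves the zero
object since $T$ is nonempty. It satisfies
$\Phi^HN^TX\simeq X^{\sm|T/H|}$ naturally in $X$, and $N^TS^{2b}=S^{b\C[T]}$.

By the universal property of Day convolution \cite[\S4.8.1]{lurie}, the rule
$h_W\mapsto N^T(DW)$ extends to a colimit preserving symmetric monoidal
functor $\rho_T$ on all reduced functors. The functors $\Phi^H\rho_T$ and
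$\partial_{|T/H|}$ preserve colimits and agree naturally on the $h_W$, so they
are equivalent.

Since $|T/H|\leq d$ for all $H$, it follows that $\rho_T$ inverts
$P_d$--equivalences. Thus it descends to $\E_d$. Finally,
$\rho_TL^{a,b}\simeq S^{a\C+b\C[T]}$. \qed

\medskip

Being symmetric monoidal, $\rho_T$ preserves compact objects.

\subsection{Proof of Proposition \ref{glue}(b)}
If $H\leq G=\Sigma_d$ is nontrivial, then $|\dd/H|<d$. So $\rho$ takes
$d$--homogeneous functors to free $G$--spectra, by which we mean those $Y$ with
$Y\simeq EG_+\sm Y$. It also takes $(d-1)$--excisive functors to $G$--spectra
with contractible underlying spectrum. Thus $\rho$ carries the cofibration
sequence $D_dF\ra F\ra P_{d-1}F$ to
$$EG_+\sm\rho F\ra\rho F\ra\widetilde EG\sm\rho F.$$
Comparing the fibers of the vertical maps in our square, we must show that
$\map(F',Z)\ra\map^G(\rho F',\rho Z)$ is an equivalence for all
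$d$--homogeneous $Z$. Equivalently, we must show that the unit
$\eta:Z\ra\rho_*\rho Z$ is an equivalence, where $\rho_*$ is right adjoint to
$\rho$.

By the Yoneda lemma, $(\rho_*Y)(X)=(Y\sm N^{\dd}X)^G$. If $Y$ is free, with
underlying spectrum $Y^e$, the Adams isomorphism identifies this with
$(Y^e\sm X^{\sm d})_{hG}$. Thus $\rho_*\rho Z$ is $d$--homogeneous, and its
$d^{th}$ derivative is equivalent to $\partial_dZ$.

Both $\rho$ and $\rho_*$ preserve colimits, so by (C) we may assume that
$Z(X)=X^{\sm d}$. The triangle identity gives $\rho(\eta)$ a left inverse.
Passing to underlying spectra, $\partial_d\eta$ has a left inverse. But its
source and target are both wedges of $d!$ copies of $S$. Thus $\partial_d\eta$
is an equivalence, and so is $\eta$. \qed

\section{Euler classes and Proposition \ref{inequality}}\label{Tate section}

In outline, the argument is this. We let $f$ act on the Borel equivariant
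Morava $E$--theory, of height $n+1$, of a finite $C$--spectrum, with $C$ cyclic.
At a point of height $n$ in the Tate construction, $f$ has a single eigenvalue,
which we can compute. This eigenvalue is integral because $f$ preserves a
lattice.

\subsection{The setup}
Let $p^e\geq p$ be the largest part of $\lambda$, and let $C=\Z/p^e$. Let $T$
be the $C$--set with orbits of sizes $\lambda_1,\dots,\lambda_l$. Put
$$Y=\rho_TF,\qquad V=a\C+b\C[T],\qquad g=\rho_Tf:S^V\sm Y\ra Y.$$
Then $Y$ is compact. The underlying map of $g$ is $\partial_mf$, and
$\Phi^Cg=\partial_lf$ is a $v_n$ self map of $Z=\Phi^CY$.

Let $q=p^n$. Iterating $f$ affects neither our hypotheses nor our
conclusions, so we may assume that $\partial_lf$ is normalized. It then acts
on $K(n)_*(Z)$ as $v_n^k$, where
\begin{equation}\label{k}
k=\frac{a+bl}{q-1}.
\end{equation}

Let $E$ be Morava $E$--theory of height $n+1$, so that
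$\pi_0E=W(\F_{pq})[[u_1,\dots,u_n]]$. We use the standard coordinate. Modulo
$(p,u_1,\dots,u_{n-1})$, the image of $v_n\in BP_*$ is a unit multiple of $u_n$,
and
\begin{equation}\label{p series}
[p](x)=u_nx^q+_{\mathbb G}x^{pq},
\end{equation}
where $+_{\mathbb G}$ is the formal sum. The ring
$$R=E^0(BC)=\pi_0E[[t]]/([p^e](t))$$
is a complete Noetherian local ring, with maximal ideal $\mm$. Here $t$ is the
Euler class of a faithful character. For $1\leq r\leq e$, the element
$x_r=[p^{e-r}](t)$ is the Euler class of a character of order $p^r$.

Let $\underline E=\map(EC_+,E)$ be the Borel $C$--spectrum, and let
$M=\pi_*^C(\underline E\sm Y)$. We use the periodicity of $E$ to regard this as
$\Z/2$--graded. It is a finitely generated $R$--module, as one sees by induction
on cells. By the Thom isomorphism for $V$, the map $g$ induces an $R$--linear
endomorphism $\gamma$ of $M$.

Let $B=\Phi^C\underline E$. This is the Tate construction for the family of
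proper subgroups, and $\pi_0B=R[x_1^{-1}]$. We have $M[x_1^{-1}]=B_*(Z)$. The map
$\Phi^Cg$ is obtained from $g$ by composing with $S^{V^C}\ra S^V$, and so on this
module
\begin{equation}\label{gamma}
B_*(\Phi^Cg)=\epsilon\,\gamma.
\end{equation}
Here $\epsilon\in\pi_0B$ is the Euler class of the virtual representation
$V-V^C$. It is invertible, and is well defined up to a unit of $R$.

\subsection{A point of height $n$}
Reduce modulo $(p,u_1,\dots,u_{n-1})$. By (\ref{p series}) and the Weierstrass
preparation theorem, $[p](x)$ has a nonzero root in the maximal ideal of a
finite extension of $\F_{pq}((u_n))$. After further finite extensions, this
root can be divided by $p$ in the formal group as often as we wish. We obtain a
finite extension $K$ of $\F_{pq}((u_n))$, with valuation ring $\OO$, and a local
homomorphism $R\ra\OO$ that kills $p,u_1,\dots,u_{n-1}$ but not $x_1$. It extends
to $\pi_0B\ra K$. Let $w$ be the valuation on $K$ with $w(u_n)=1$.

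\begin{lem}\label{euler}
$\displaystyle w(\epsilon)=\frac{b\,(l-\zeta_n(\lambda))}{q-1}$.
\end{lem}

\begin{proof}
Since $[p](x_1)=0$, the two terms of (\ref{p series}) have the same valuation
at $x_1$. Thus $w(x_1)=1/(q(p-1))<1$. Next,
$x_r=u_nx_{r+1}^q+_{\mathbb G}x_{r+1}^{pq}$, and the first term on the right has
valuation greater than $1$. So if $w(x_r)<1$, then $w(x_r)=pq\,w(x_{r+1})$. By
induction,
$$w(x_r)=\frac{1}{q(p-1)(pq)^{r-1}}.$$
Every character of order $p^r$ has an Euler class of this valuation.

The permutation representation of an orbit of size $p^i$ contains
$(p-1)p^{r-1}$ characters of order $p^r$, for $1\leq r\leq i$. The Euler class
of its nontrivial part therefore has valuation
$$\sum_{r=1}^iq^{-r}=\frac{1-(p^i)^{-n}}{q-1}.$$
Now sum over the orbits of $T$, and multiply by $b$.
\end{proof}

\begin{lem}\label{eigenvalue}
The vector space $M\otimes_RK$ is nonzero. On it, $\gamma$ has a single
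eigenvalue $s$, and
$$w(s)=\frac{a+b\,\zeta_n(\lambda)}{q-1}.$$
\end{lem}

\begin{proof}
We start with a general observation. Let $v$ be a normalized $v_i$ self map of
a finite spectrum $A$ of type $i\geq 1$, acting as $v_i^j$ in $K(i)$--homology.
Then $v-v_i^j\in\pi_*(BP\sm A\sm DA)$ has trivial Hurewicz image in every Morava
$K$--theory. Indeed, below height $i$ the target group is zero, at height $i$
the two terms agree, and above height $i$ both terms vanish. So this element
is nilpotent. It follows that $v-v_i^j$ acts nilpotently on $B_*(A)$.

Apply this to $A=Z$. By (\ref{gamma}), $\gamma$ has a single eigenvalue on
$M\otimes_RK=B_*(Z)\otimes_{\pi_0B}K$, equal to $u_n^k/\epsilon$ times a unit of
$\OO$. Its valuation is as stated, by (\ref{k}) and Lemma \ref{euler}.

It remains to show that this vector space is nonzero. Let $B'$ be the
localization of $B$ at the kernel of $\pi_0B\ra K$. For finite $A$, the module
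$B'_*(A)$ is finitely generated over the Noetherian local ring $\pi_0B'$. By
Nakayama's lemma, it suffices to show that $B'\sm Z\neq0$.

Let $A_0=S$ and $A_1=S/p$. For $1\leq i<n$, let $A_{i+1}$ be the cofiber of a
normalized $v_i$ self map of $A_i$. For $i<n$, the element $v_i$ maps to zero
in $K$, so the self map of $A_i$ is nilpotent on $B'_*(A_i)\otimes K$. Thus, if
$B'_*(A_i)\neq 0$, the self map is not surjective on it, and
$B'_*(A_{i+1})\neq0$. We conclude that $B'\sm A_n\neq 0$. By the Thick
Subcategory Theorem \cite{hs}, $A_n$ lies in the thick subcategory generated
by $Z$. Thus $B'\sm Z\neq0$.
\end{proof}

\subsection{Proof of Proposition \ref{inequality}}
Let $\Lambda$ be the image of $M\otimes_R\OO$ in $M\otimes_RK$. It is a nonzero
finitely generated free $\OO$--module, and it is preserved by $\gamma$. Thus
$w(s)\geq0$. By Lemma \ref{eigenvalue}, this is the required inequality.

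Suppose that $K(n+1)_*(\partial_mf)$ is an isomorphism. Then the underlying
spectrum of the cofiber of $g$ is finite and $K(n+1)_*$--acyclic, and so is
$E_*$--acyclic. Thus $\gamma$ is an automorphism of $M$, and hence of $\Lambda$.
So $w(s)=0$.

Suppose instead that $K(n+1)_*(\partial_mf)$ is nilpotent. We claim that
$\gamma$ is nilpotent on $M/\mm M$. Granting this, it is nilpotent on the
reduction of $\Lambda$, which is a quotient of a base change of $M/\mm M$. So
$w(s)>0$, as needed.

To prove the claim, let $\mathbf M=(\underline E\sm Y)^C$, a module over $E^{BC}$.
The unit sphere of a faithful character has two free $C$--cells. So
$\mathbf M/t$ is an extension of two shifts of $E\sm\partial_mF$, compatibly
with $\gamma$. Our hypothesis now implies that $\gamma$ is nilpotent on the
homotopy of the iterated cofiber $\mathbf M/(t,p,u_1,\dots,u_n)$.

We remove these elements one at a time. Let $\mathbf N$ be an $E^{BC}$--module
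with finitely generated homotopy and an endomorphism $\gamma$, and let
$x\in\mm$. If $\gamma$ is $\mm$--adically nilpotent on $\pi_*(\mathbf N/x)$, then
by the Artin--Rees lemma it is so on the submodule $\pi_*(\mathbf N)/x$. It is
then nilpotent on $\pi_*(\mathbf N)/\mm$, and hence $\mm$--adically nilpotent on
$\pi_*(\mathbf N)$. The claim follows by induction. \qed

\section{Equivariant self maps and Proposition \ref{equivariant}}
\label{equivariant section}

\subsection{The theorem of Burklund, Hausmann, Levy and Meier}
Let $G$ be a finite group, let $Y\in\Sp^G$ be compact, and write
$c(H)=\type(\Phi^HY)$. Let $V$ be a virtual complex representation of $G$. Let
$\mathcal V$ be a set of subgroups, closed under conjugation. Assume that, for
$H\in\mathcal V$, we have $1\leq c(H)<\infty$, and that $\dim V^H$ is a positive
multiple of $p^{c(H)}-1$.

Suppose that $H\in\mathcal V$, and that $H'\lhd H$ has cyclic quotient of
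order $p^e>1$. Let $H_r$ be the subgroup of index $p^r$ in $H$ that contains
$H'$. Define, for $1\leq r\leq e$,
\begin{equation}\label{recursion}
\kappa_r=\frac{\dim V^H}{p^{c(H)}-1}+\sum_{0<i<r}\ell_i,\qquad
\ell_r=(p^{c(H)+1}-1)\,\kappa_r-\dim V^{H_r},
\end{equation}
and put $\ell(H,H')=\ell_e$.

\begin{thm}[{\cite[Theorem 1.10]{bhlm}}]\label{bhlm theorem}
Suppose that the following hold whenever $H'\lhd H\leq G$ and $H/H'$ is a
nontrivial cyclic $p$--group.
\begin{enumerate}
\item[(i)] If $H\in\mathcal V$, then $\ell(H,H')\geq0$.
\item[(ii)] One has $H\in\mathcal V$ and $\ell(H,H')=0$ exactly when
$H'\in\mathcal V$ and $c(H')=c(H)+1$.
\end{enumerate}
Then, for some $N\geq 1$, there is a map $g:S^{NV}\sm Y\ra Y$ such that
$\Phi^Hg$ is a $v_{c(H)}$ self map for $H\in\mathcal V$, and is null for
$H\notin\mathcal V$.
\end{thm}

This is the case of their theorem in which no $\Phi^Hg$ is required to be an
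equivalence or a $v_0$ self map. To compare the two statements, note that (i)
makes every $\kappa_r$ positive. Also, when $c(H')=c(H)+1$, their condition
$\kappa_e=\dim V^{H'}/(p^{c(H')}-1)$ says just that $\ell_e=0$.

\subsection{Proof of Proposition \ref{equivariant}}
Take $G=\Sigma_d$ and $Y=\rho F$, and let $\mathcal V$ consist of the $H$ with
$|\dd/H|\in J$. Then $c(H)=c(|\dd/H|)$ and $\dim V^H=a+b\,|\dd/H|$. After
multiplying $(a,b)$ by a positive integer, the divisibility hypothesis holds.

Suppose that $H/H'$ is cyclic of order $p^e>1$. Let $l=|\dd/H|$ and
$m=|\dd/H'|$. The sizes of the orbits of $H/H'$ on $\dd/H'$ form a $p$--power
partition $\lambda$ of $m$ with $l$ parts, each at most $p^e$.

Assume that $l\in J$, and put $n=c(l)$, $q=p^n$ and $P=p^{n+1}$. For $r\geq1$, let
$$D_r=a+b\sum_j\min(\lambda_j,p^r).$$
Then $D_r=\dim V^{H_r}$ for $r\leq e$, and $D_r=D_e$ for $r\geq e$. The recursion
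(\ref{recursion}) reads $\kappa_1=(a+bl)/(q-1)$ and
$\kappa_{r+1}=P\kappa_r-D_r$. Solving it, and using
$\sum_{r\geq e}P^{-r}=1/((P-1)P^{e-1})$, we find
$$\ell(H,H')=(P-1)P^{e-1}\Big(\frac{a+bl}{q-1}-\sum_{r\geq1}D_rP^{-r}\Big).$$

Let $\theta=\frac1{q-1}-\frac1{P-1}$, which is positive. In the bracket, the
coefficient of $a$ is $\theta$. A part $\lambda_j=p^i$ contributes to the
coefficient of $b$ the amount
$$\frac1{q-1}-\sum_{r\geq1}\min(p^i,p^r)P^{-r}
=\sum_{r>i}(p^r-p^i)P^{-r}=q^{-i}\theta=\theta\,\lambda_j^{-n}.$$
Therefore
\begin{equation}\label{closed form}
\ell(H,H')=(P-1)P^{e-1}\,\theta\,\big(a+b\,\zeta_n(\lambda)\big).
\end{equation}

If $l<m$, then (\ref{closed form}) turns conditions (1) and (2) of Theorem
\ref{main} into (i) and (ii). If $l=m$, then $\zeta_n(\lambda)=l$, so
$\ell(H,H')>0$ whenever $H\in\mathcal V$. Also $c(H')=c(H)$. So (i) holds, and
both sides of (ii) are false. Thus Theorem \ref{bhlm theorem} applies. \qed

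\section{The proofs of Theorem \ref{main} and its corollaries}
\label{proof section}

\subsection{Asymptotic uniqueness}
The next lemma is proved by the argument of \cite[\S3]{hs}. We include it since
our self maps are twisted, and some of their derivatives may have type $0$.

Let $\T$ be a $p$--local, compactly generated, stable, presentably symmetric
monoidal $\infty$--category whose compact and dualizable objects coincide. Let
$\phi_1,\dots,\phi_s:\T\ra\Sp$ be jointly conservative, colimit preserving,
symmetric monoidal functors. Let $L\in\T$ be invertible. Assume that each
$\phi_iL$ is an even sphere, and that the symmetry of $L\otimes L$ is homotopic
to the identity.

\begin{lem}\label{unique}
Let $y\in\T$ be compact, and let $f,g:L\otimes y\ra y$. Suppose, for each $i$,
that $\phi_if$ and $\phi_ig$ are either both nilpotent, or both $v_n$ self
maps, where $n=\type(\phi_iy)\geq1$. Then $f^N\simeq g^N$ for some $N\geq1$.
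\end{lem}

\begin{proof}
A self map of a compact object is nilpotent exactly when its telescope is
zero, and this can be tested with the $\phi_i$. So a self map is nilpotent if
all its images under the $\phi_i$ are zero in all Morava $K$--theories.
Similarly, the telescopes of $f$ and $g$ are rationally trivial. After
iterating, we may thus assume that $f$ and $g$ are $p$--power torsion. We may
also assume that all $\phi_if$ and $\phi_ig$ are null or normalized. As they
have the same degree, they then act by the same scalar in each Morava
$K$--theory.

We use the following consequence of the binomial theorem. If two elements of
a ring commute, and their difference is nilpotent and $p$--power torsion, then
their $p^r$--th powers agree for large $r$.

Apply this first to the commuting self maps $f\otimes1$ and $1\otimes Df$ of
$y\otimes Dy$. They act by the same scalars, so their difference is nilpotent.
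Thus $f^{p^r}\otimes1\simeq1\otimes Df^{p^r}$ for large $r$. Composing with the
map $L\ra y\otimes Dy$ adjoint to $g$ shows that $f^{p^r}$ commutes with $g$. Now
apply it again, to $f^{p^r}$ and $g^{p^r}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For uniqueness, iterate until the bidegrees agree, and apply Lemma
\ref{unique} to $\T=\E_d$ and the functors $\partial_k$.

For necessity, let $f$ be periodic with locus $J$, and let $\lambda$, $l$, $m$ be
as in the theorem. Conditions (1) and (2) are unchanged when $(a,b)$ is
multiplied by a positive integer.

First suppose that $l\in J$, and let $n=c(l)$. Proposition \ref{inequality}
gives (1). The map $K(n+1)_*(\partial_mf)$ is an isomorphism if $m\in J$ and
$c(m)=n+1$, and is nilpotent otherwise. So the same proposition gives (2).

Now suppose that $l\notin J$. If we had $m\in J$ and $c(m)=c(l)+1$, then the
cofiber of $f$ would be a compact functor whose $l^{th}$ and $m^{th}$ derivatives
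have types $c(l)$ and $c(l)+2$. This contradicts (D). So both sides of (2) are
false.

We prove existence by induction on $d$, starting from $\E_0=0$. By (C),
$P_{d-1}F$ is compact in $\E_{d-1}$, and the conditions for it are among those
for $F$. So it has a periodic self map $f'$ with locus
$J\cap\{1,\dots,d-1\}$. Let $g$ be the self map of $Y=\rho F$ given by
Proposition \ref{equivariant}. After iterating, we may assume that $f'$ has
bidegree $(Na,Nb)$ and that $g$ has degree $NV$, for the same $N$.

Let $G=\Sigma_d$, and let $\T$ be the category of $G$--spectra with contractible
underlying spectrum. It is a finite localization of $\Sp^G$, and the functors
$\Phi^H$, for $H$ nontrivial, are jointly conservative on it. The symmetry of
$S^{NV}\sm S^{NV}$ is homotopic to the identity, since $V$ is complex and $U(2)$
is connected.

By Proposition \ref{glue}, $\rho f'$ and $\widetilde EG\sm g$ are self maps of the
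compact object $\widetilde EG\sm Y$ of $\T$. For nontrivial $H$, their geometric
fixed points are both periodic if $|\dd/H|\in J$, and are both nilpotent
otherwise. So by Lemma \ref{unique} we may iterate $f'$ and $g$ once more, and
arrange that $\rho f'\simeq\widetilde EG\sm g$.

The pullback square of Proposition \ref{glue}(b) now provides a self map $f$
of $F$ with $P_{d-1}f\simeq f'$ and $\rho f\simeq g$. For $k<d$ we have
$\partial_kf\simeq\partial_kf'$, and $\partial_df$ is the underlying map of $g$.
Thus $f$ is periodic with locus $J$. \qed

\subsection{Proof of Corollary \ref{moore}}
Take $(a,b)=(1,0)$ and $J=\{m\}$. Condition (1) holds strictly. So the theorem
says that the self map exists if and only if
\begin{equation}\label{loose}
c(m)\neq c(l)+1\text{ whenever $m$ is a sum of $l$ powers of $p$.}
\end{equation}
If the self map exists, its cofiber has the type function described in (a).
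Conversely, if this function is the type function of a compact functor, then
(D) gives $c(m)\leq c(l)$ for all such $l<m$, and (\ref{loose}) holds.

For (b), let $c$ be the given function. The type function of $S/p\sm\one$ is
$\min(c,1)$. We pass from $\min(c,j)$ to $\min(c,j+1)$ by raising one value at
a time. Suppose that we have realized $c'$, with
$\min(c,j)\leq c'\leq\min(c,j+1)$, and that $c'(m)=j<c(m)$. If $m$ were a sum
of $l$ powers of $p$ with $c'(l)=j-1$, then $c(l)=j-1$, and (D) would give
$c(m)\leq j$. So $c'$ satisfies (\ref{loose}), and we can raise $c'(m)$ by taking
a cofiber. \qed

\subsection{Proof of Corollary \ref{rate}}
Let $U=W\sm\one$, whose derivatives are all $W$. By the Yoneda lemma, a self
map $f$ of $U$ of bidegree $(a,b)$ is the same thing as a map
$$\Sigma^{2a}W\ra W\sm P_d(S^{-2b}).$$
Its composite with the projection to $W\sm S^{-2b}$ is a suspension of
$\partial_1f$. So $v^N$ lifts for $j=2b$ exactly when $U$ has a self map of
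bidegree $(a,b)$ with $\partial_1f=v^N$, where $2(a+b)=N|v|$.

We note two monotonicity properties. If $v^N$ lifts for $j$, then $v^{N+1}$
does too. It also lifts for $j-1$, by means of the natural map
$\Sigma P_d(S^{-j})\ra P_d(S^{-j+1})$.

If $v^N$ lifts for $j=2b$, then Proposition \ref{inequality}, applied to
$\lambda=(p^e)$, gives $a+bp^{-ne}\geq0$. This says that
$2b(1-p^{-ne})\leq N|v|$. Thus
$$j_d(N)\leq\frac{N|v|}{1-p^{-ne}}+1.$$

Conversely, choose any integers $a$ and $b$ with $b>0$ and $a+bp^{-ne}>0$. The
$p$--power partitions with one part and sum at most $d$ are the $(p^i)$ with
$i\leq e$, and the type function of $U$ is constant. So Theorem \ref{main}
applies with $J=\{1\}$. After iterating, and using Lemma \ref{unique} in $\Sp$,
we get a self map of some bidegree $(Ma,Mb)$ whose first derivative is
$v^{N_0}$, where $N_0|v|=2M(a+b)$. Its iterates show that $j_d(N)\geq 2iMb$
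whenever $N\geq iN_0$. Hence
$$\liminf_{N\ra\infty}\frac{j_d(N)}{N|v|}\geq\frac{b}{a+b}.$$
As $a/b$ decreases to $-p^{-ne}$, the right side tends to $1/(1-p^{-ne})$.
\qed

\end{document}
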